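# Exact laws for the smallest and largest cells in static granular media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volumes of Voronoi cells in sphere packings are usually described by a Gamma distribution, derived by assuming that each cell consists of about $k=12$ independent elementary cells. We drop this assumption and determine both ends of the distribution in three-dimensional Edwards-type ensembles, at every density. Near its minimum the volume separates into 12 gaps and 21 angular modes, whose spectrum we find in closed form. The exponent is $k=45/2$, lowered by one for each exact contact. Large cells are exponentially rare, but the rate is not the inverse compactivity $1/\chi$. It is $8/\chi$ for unconstrained grains, and $\kappa(\mu)/\chi$ for grains in equilibrium with friction coefficient $\mu$, where $\kappa(\mu)$ is of order $1/\mu$ at low friction. For frictionless grains in force balance the tail is $\exp(-cV^{3/2})$, with $c$ determined exactly, and no Gamma distribution applies.

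---

A pile of grains at rest can take an enormous number of arrangements that look alike on a large scale. Edwards proposed to average over them with equal weight, so that volume replaces energy and a compactivity $\chi$ replaces temperature [1]. The distribution of local volumes is the most direct test of this idea. Aste, Di Matteo, Saadatfar, Senden, Schröter and Swinney [2] found that tomographic data for Voronoi cells collapse onto

$$f(V)\propto (V-V_{\min})^{k-1}\,e^{-(V-V_{\min})/\chi},\tag{1}$$

with $k=12$, and that Delaunay cells have an exponential tail. They derived Eq. (1) from independent elementary cells, noting that this assumption is exact only in one dimension.

Equation (1) has since become the standard description [3,4], with $k$ as a fitting parameter. Reported values include 13.3 for jammed spheres and 24.3 for the hard-sphere liquid [5]. Theories that use more of the geometry rely on mean-field or single-grain approximations [6,7]. Rigorous results on large cells exist for independent points [8,9], which have neither excluded volume nor mechanical stability. To our knowledge, neither the exponent nor the decay rate in Eq. (1) has been derived for interacting spheres in three dimensions, and it has remained unclear whether the distribution carries any signature of jamming [4]. Here we derive both quantities and exhibit such a signature.

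***Ensembles.–*** The grains are spheres of diameter $d$ with centers in a cube $\Lambda$ of side $L$. Two grains are *in contact* if their centers are within a distance $D$. Here $d<D<1.05d$, and $D$ may be as close to $d$ as desired.

Let $n_i$ be the unit vectors from a grain to its contact neighbors. The grain is *stable* if there are forces $f_i$, not all zero, that act at the surface points $(d/2)n_i$ and have zero sum and zero torque. Each force must lie in the Coulomb cone of half-angle $\theta=\arctan\mu$ about $-n_i$. We take $0\le\mu\le\sqrt3$ and neglect the weight of a grain. Grains that are not stable are *rattlers*.

A non-overlapping configuration of $N$ grains with $N_r$ rattlers has weight $\zeta^Nq^{N_r}$, where $\zeta>0$ and $0\le q\le1$. The partition function of a region $U$ is

$$\Xi(U)=\sum_{N\ge0}\frac1{N!}\int_{U^N,\ \text{no overlap}}\zeta^Nq^{N_r}\,dx_1\cdots dx_N .\tag{2}$$

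For $q=1$ this describes equilibrium hard spheres. For $q=0$ it is the Edwards ensemble of packings in which every grain is stable, and in this case we require $\mu>0$. Intermediate values penalize rattlers, as in the auxiliary model of Ref. [10]. We assume nothing about the density, the phase or the decay of correlations.

Put a grain at the origin and let $K$ be its Voronoi cell, with support function $h_K(x)=\max_{y\in K}x\cdot y$. No center lies in the *flower* $F(K)$, the union of the open balls with center $y\in K$ and radius $|y|$ [8]. The flower and its volume are

$$F(K)=\{x:|x|^2<2h_K(x)\},\qquad \Phi(K)=\frac83\int_{S^2}h_K^3 .\tag{3}$$

To remove wall effects we count only Voronoi cells whose flower lies in $\Lambda$, and Delaunay cells whose circumscribed ball lies in $\Lambda$. We write $n(\cdot)$ for the mean number per unit volume of such Voronoi cells with a given property. The symbol $n_s$ counts only stable grains, and $n_{\rm Del}$ counts Delaunay cells. Standard facts of convex geometry are taken from Ref. [11].

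***Theory.–*** We begin with the cost of an empty region. The idea that it equals pressure times volume comes from scaled-particle theory [12], and the subdivision argument below is the usual one for the thermodynamic limit [13].

The function $\Xi$ increases with $U$, satisfies $1\le\Xi(U)\le e^{\zeta|U|}$, and factorizes over regions more than $D$ apart. With $Q_\ell$ an open cube of side $\ell$, define

$$\frac1\chi=\sup_\ell\frac{\ln\Xi(Q_\ell)}{(\ell+D)^3}.$$

This number is finite, and it is clearly positive for $q>0$. For $q=0$, note that two contacts at an angle larger than $\pi-2\theta$ make a grain stable, with the forces along the chord that joins them. Consider a *ring*, meaning a regular polygon of more than $\pi/\theta$ grains with side between $d$ and $D$. All its grains are stable and remain so under small displacements. Hence $1/\chi>0$ in this case too.

For every bounded set $U$ whose boundary has zero volume,

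$$\lim_{\lambda\to\infty}\lambda^{-3}\ln\Xi(\lambda U)=|U|/\chi .\tag{4}$$

The lower bound follows by filling $\lambda U$ with cubes $Q_\ell$ separated by corridors of width $D$. The upper bound holds for a cube $Q$ by definition. For $U\subset Q$, use $\Xi(\lambda U)\,\Xi(\lambda U')\le\Xi(\lambda Q)$, where $U'$ is a finite union of cubes at positive distance from $U$ that nearly exhausts $Q\setminus U$. Thus $1/\chi$ is the variable conjugate to the volume, and $\chi$ is the compactivity.

If $H\subset\Lambda$ contains the closed $D$-neighborhood of $H'$, factorization gives

$$\Pr(H\text{ is empty})=\frac{\Xi(\Lambda\setminus H)}{\Xi(\Lambda)}\le\frac1{\Xi(H')} .\tag{5}$$

Conversely, if $H\subset\Lambda$ is a translate of $\lambda U$, then

$$\frac{\Xi(\Lambda\setminus H)}{\Xi(\Lambda)}\ge e^{-\lambda^3|U|/\chi-o(\lambda^3)}\tag{6}$$

in the following two cases.

For $q>0$, Eq. (6) holds uniformly in $L$. Separating the grains inside $H$ from those outside changes the status only of grains within $D$ of $\partial H$. The hard core limits their number to $o(\lambda^3)$, so $\Xi(\Lambda)\le q^{-o(\lambda^3)}\,\Xi(H)\,\Xi(\Lambda\setminus H)$.

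For $q=0$, it holds when $\Lambda$ is dilated together with $H$, by Eq. (4) applied to $\Lambda$ and to $\Lambda\setminus H$.

A flower has a random shape, but the choice of shape costs nothing at leading order. Uniformly in $L$,

$$n(\Phi\ge\lambda^3)\le e^{-\lambda^3/\chi+o(\lambda^3)} .\tag{7}$$

To prove this, fix $\eta>0$. The compact convex sets $K\ni0$ with $\Phi(K)=1$ form a compact family, by Blaschke's selection theorem. For each of them choose a finite union of closed cubes $U\subset F(K)$ with $|U|>1-\eta$. By Eq. (3), a fixed neighborhood of $U$ lies in the flower of every set close enough to $K$. Finitely many sets $U_1,\dots,U_r$ therefore serve the whole family.

Now divide $\Lambda$ into boxes of side at most $d/2$, each holding at most one center. If that center has $\Phi\ge\lambda^3$, shrink its cell about it until $\Phi=\lambda^3$. The smaller flower is still empty and inside $\Lambda$. For large $\lambda$ it contains the closed $D$-neighborhood of some $\lambda U_j$, translated to the center of the box. By Eq. (5) this has probability at most $\sum_j1/\Xi(\lambda U_j)$. Equation (4) and $\eta\to0$ give Eq. (7).

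Lower bounds come from *planting* a cluster in a hole. Let $K_\lambda\ni0$ be compact convex sets with $K_\lambda/\lambda\to K\neq\{0\}$. Take a family of clusters of bounded diameter, each with a grain at the origin and no center in $F(K_\lambda)$. Suppose that their weight, integrated over the relative positions, is at least a power of $1/\lambda$. Then, for every $\eta>0$, grains that have the contacts of the central grain of such a cluster satisfy

$$n(\text{cell}\supset K_\lambda)\ge e^{-\lambda^3[\Phi(K)+\eta]/\chi}\tag{8}$$

for large $\lambda$ and large $L/\lambda$, in the two cases of Eq. (6).

Indeed, take $b>2\max_K|y|$ and mark the six points at distance $b$ on the coordinate axes. Choose a finite union of cubes $U$, with $|U|<\Phi(K)+\eta/2$, whose interior contains these points and the closure of $F(K)$. Require $\lambda U$ to hold only the cluster, with its central grain in a given box, and one grain near each dilated marked point. For $q=0$ use six rings instead of six grains.

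The cell then contains $K_\lambda$. The six extra objects confine it to a region of size $O(\lambda)$, so its flower lies in $\Lambda$. The weight factorizes, and the probability of the event is at least a power of $1/\lambda$ times the ratio in Eq. (6). For $q>0$ we sum over the boxes far from the walls. For $q=0$ the central box suffices, since $L^3$ is then proportional to $\lambda^3$. This proves Eq. (8).

We next find the variables that play the role of elementary cells. Hales and McLaughlin [14] proved that every Voronoi cell has volume at least $V_{\min}\simeq0.694\,d^3$, with equality only for the regular dodecahedron of inradius $d/2$. Cells of bounded volume have bounded diameter, because they contain a ball of radius $d/2$. By compactness, a cell with $V$ close to $V_{\min}$ therefore has twelve neighbors at $d(1+s_i)u_i$, with small gaps $s_i\ge0$ and unit vectors $u_i$ close to the vertices of an icosahedron.

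In the perfect shell these neighbors are more than $1.05d$ apart, so they do not constrain one another. No thirteenth grain can cut the cell either. Every direction is within an angle $\psi$ of some $u_i$, where $\cos^2\psi=(5+2\sqrt5)/15>1/2$. Any other center is thus at distance at least $2d\cos\psi$, which exceeds $d/\cos\psi$, twice the circumradius of the cell. Both inequalities are strict and persist near the perfect shell. Since three faces meet at each vertex, $V$ is there a smooth function of the $s_i$ and $u_i$.

For the next calculation set $d/2=1$. Each face has area $A=V_{\min}/4$, so $\partial V/\partial s_i=A$. At $s=0$,

$$V=\int_{S^2}\min_i\phi_i(w)\,dw,\qquad \phi_i=\tfrac13(w\cdot u_i)_+^{-3}.$$

Move each $u_i$ along a great circle with velocity $\tau_i$. The first derivative is $-\sum_i\int_{\text{face }i}y\cdot\tau_i$, which vanishes because $u_i$ is the centroid of its face. The second derivative consists of the integrals of $\ddot\phi_i$, together with a term $-\int(\dot\phi_i-\dot\phi_j)^2/|\nabla(\phi_i-\phi_j)|$ along each moving boundary arc. Projected onto the dodecahedron by $y=w/(w\cdot u_i)$, it reads

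$$\ddot V=\sum_i\int_{\text{face }i}\big[|\tau_i|^2+4(y\cdot\tau_i)^2\big]-\frac{\sqrt5}2\sum_{\text{edges }ij}\int_{ij}\big[y\cdot(\tau_i-\tau_j)\big]^2 .$$

Here $2/\sqrt5$ is the sine of the angle between adjacent normals.

Let $e_{ij}$ be the unit tangent at $u_i$ that points toward the adjacent $u_j$, and let $b_{ij}=u_i\times e_{ij}=-b_{ji}$. The pentagons have apothem $a=(\sqrt5-1)/2$ and side $2a\sqrt T$, with $T=5-2\sqrt5$. On the edge $ij$ we have $y=u_i+ae_{ij}+tb_{ij}$ with $|t|\le a\sqrt T$. Integration gives

$$\frac{\ddot V}A=\Big[1+a^2\Big(1+\frac T3\Big)\Big]|\tau|^2-\frac a{\sqrt5}\sum_{\text{edges}}\Big[(\tau_i\cdot e_{ij}-\tau_j\cdot e_{ji})^2+\frac T3(\tau_i\cdot b_{ij}+\tau_j\cdot b_{ji})^2\Big].$$

Define $(J\tau)_i=u_i\times\tau_i$ and the symmetric operator $(E\tau)_i=\sum_je_{ij}(e_{ji}\cdot\tau_j)$, where $j$ runs over the five vertices adjacent to $i$. Since $\sum_j(\tau_i\cdot e_{ij})^2=\frac52|\tau_i|^2$, the quadratic form $\ddot V/A$ has the matrix

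$$\frac{15-5\sqrt5}6+\frac{5-\sqrt5}{10}\,E-\frac{7-3\sqrt5}6\,J^{-1}EJ .\tag{9}$$

Its eigenvalues $\omega$ are listed below. In the table $p$ is a constant vector, $B$ is a traceless symmetric matrix, and $\perp$ denotes projection on the tangent plane. "Even" and "odd" refer to $\tau$ as a function of $u$.

| $\tau_i$ | multiplicity | $E$ | $J^{-1}EJ$ | $\omega$ |
|---|---|---|---|---|
| $u_i\times p$ (rotations) | 3 | $-5/2$ | $-\sqrt5/2$ | $0$ |
| $p_\perp$ | 3 | $-\sqrt5/2$ | $-5/2$ | $(17-7\sqrt5)/3$ |
| $(Bu_i)_\perp$ | 5 | $3/2$ | $-\sqrt5/2$ | $2-2/\sqrt5$ |
| $u_i\times Bu_i$ | 5 | $-\sqrt5/2$ | $3/2$ | $(3-\sqrt5)/3$ |
| remaining odd fields | 4 | $0$ | $\sqrt5$ | $5-2\sqrt5$ |
| remaining even fields | 4 | $\sqrt5$ | $0$ | $(6-\sqrt5)/3$ |

To check the first four rows, insert $u_j=(u_i+2e_{ij})/\sqrt5$ in $e_{ji}\cdot\tau_j=\frac{\sqrt5}2u_i\cdot\tau_j$. The result has degree at most two in the azimuth of $e_{ij}$, and only its first harmonic survives the sum defining $E$. That harmonic is $e_{ij}\cdot\tau_i$ times $-1$, $-1/\sqrt5$, $3/5$ and $-1/\sqrt5$ respectively. The sum multiplies these numbers by $5/2$.

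For the last two rows, note that $E$ preserves parity. It has zero trace on the odd fields and on the even fields, because no vertex is adjacent to itself or to its antipode. Also $\operatorname{tr}E^2=60$, the number of ordered adjacent pairs. So the four remaining odd eigenvalues sum to $0$, the four even ones sum to $4\sqrt5$, and the eight squares sum to $20$. By the Cauchy–Schwarz inequality they must equal $0$ and $\sqrt5$. Finally, $J$ exchanges the rows in consecutive pairs, which gives the fourth column.

All 21 eigenvalues other than those of the rotations are positive. Describe the shell by a rotation and by the 21 orthonormal mode amplitudes $\xi_j$. The Taylor remainder is $O(|s|^2+|s||\xi|+|\xi|^3)$, so as $V\to V_{\min}$, in any packing,

$$V-V_{\min}=\frac{V_{\min}}4\Big[\sum_{i=1}^{12}s_i+\frac12\sum_{j=1}^{21}\omega_j\xi_j^2\Big]\,[1+o(1)] .\tag{10}$$

***Results.–*** We write $\ln n\simeq-g(v)$ when two bounds hold for every $\eta>0$ and all large $v$. The first is $\ln n\le-(1-\eta)g$, for all $L$. The second is $\ln n\ge-(1+\eta)g$, in containers much larger than the cell. For $q>0$ this means all $L\ge Mg^{1/3}$, with $M$ depending on $\eta$, so the thermodynamic limit may be taken first. For $q=0$ it means $L=Mg^{1/3}$ with any fixed, sufficiently large $M$.

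For Delaunay cells, in all the ensembles,

$$\ln n_{\rm Del}(V>v)\simeq-\frac{3\sqrt3\,\pi}2\,\frac v\chi .\tag{11}$$

The largest tetrahedron in a ball is the regular one, so a cell of volume $V$ has an empty circumscribed ball of volume at least $3\sqrt3\pi V/2$. At most $O(R^{12})$ cells have their circumcenter in a given box and their circumradius in $[R,R+d]$. Each of them requires a fixed ball of radius $R-d$ to be empty. Equations (4) and (5), summed over $R$, give the upper bound.

For the lower bound take a regular tetrahedron of volume $(1+\eta)v$ and a ball slightly larger than its circumscribed ball. Require this ball to hold only one grain, or one ring, near each vertex. The distance to the nearest grain center then has a local maximum within $O(d)$ of the center of the tetrahedron. Such a maximum lies in the convex hull of its nearest grain centers, so these include one from each of the four objects. They form a Delaunay cell with $V>v$, and Eq. (6) gives the probability.

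For Voronoi cells, when rattlers are allowed ($q>0$),

$$\ln n(V>v)\simeq-8\,\frac v\chi .\tag{12}$$

The flower contains the interior of $2K$, so $\Phi\ge8V$, and Eq. (7) gives the upper bound. A ball centered on the grain has $\Phi=8V$, so planting a single rattler gives the lower bound. Equations (11) and (12) extend to every phase of these interacting systems the rates known for independent points [8,9].

A stable grain cannot sit at the center of a large round cell, and its tail is different. Call the positions of its contact neighbors its *star*. A star is *robust* if it remains a stable, non-overlapping set of contacts under small displacements. Stable stars form a semialgebraic set, whose boundary has measure zero, so almost surely every stable grain has a robust star. Let $C=\{y:y\cdot n_i\le0\text{ for all }i\}$ be the cone of the star, and define the purely geometric constant

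$$\kappa(\mu)=\inf\Big\{\frac{\Phi(K)}{|K|}:\ K\text{ a convex body},\ 0\in K\subset C,\ \text{for some robust star}\Big\}.$$

Then for $\mu>0$ and all $0\le q\le1$,

$$\ln n_s(V>v)\simeq-\kappa(\mu)\,\frac v\chi ,\tag{13}$$

and

$$8+\frac\pi\theta\Big(1-\frac{2\theta}\pi\Big)^4\le\kappa(\mu)\le6+\frac{\pi+3\pi^2/4}\theta .\tag{14}$$

For the upper bound in Eq. (13), let $R=\max_K|y|$, so that $\frac43\pi R^3\le\Phi$. The part of the cell outside $C$ lies in the slabs $0<y\cdot n_i\le D/2$, whose number is bounded. That part has volume $O(R^2)$. Hence $V\le\Phi/\kappa+O(\Phi^{2/3})$, and Eq. (7) applies.

For the lower bound choose a nearly optimal star and body $K$. Intersecting $K$ with the convex cones $y\cdot n_i\le-\eta|y|$ changes its volume arbitrarily little and does not enlarge its flower. For $q>0$ we plant the star, with $K_\lambda=\lambda K$.

For $q=0$ the neighbors must be made stable too. Continue each neighbor outward along its ray by a long straight chain, with spacing between $d$ and $D$. Make the last grain a vertex of a ring centered farther out on the same ray. Every chain grain then has two opposite contacts, and every ring grain is stable.

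There are no overlaps. The rays are more than $30^\circ$ apart, the new chain grains are more than $2d$ from the origin, and long chains keep the rings apart. For long chains, all these grains also lie in directions within $\eta/2$ of some $n_i$. They satisfy $x\cdot y\le0$ for all $y\in K$ and so avoid $F(\lambda K)$. These properties survive small displacements, and Eq. (8) completes the proof of Eq. (13).

To prove Eq. (14), take any unit vector $u$. Force balance implies that some nonzero $f_i$ has $f_i\cdot u\le0$, so the angle between $u$ and $-n_i$ is at least $\pi/2-\theta$. Thus $C$ contains no circular cone of half-angle larger than $\theta$. A convex subset of the sphere with inradius at most $\theta$ has area at most $4\theta$, the area of the lune [15]. Therefore $|K|\le\frac43\theta R^3$.

The flower contains the interior of $2K\subset C$. It also contains a ball of radius $R$ whose surface passes through the origin. Among cones of solid angle $4\theta$, the coaxial circular one covers most of this ball, and it leaves uncovered a volume $\frac43\pi R^3(1-2\theta/\pi)^4$. Adding the two contributions gives the left inequality.

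For the right inequality, two contacts at an angle $\pi-2\beta$, with $\beta<\theta$, form a robust star. Its cone is a wedge of opening $2\beta$. The part $K$ of the unit ball inside the wedge has volume $4\beta/3$, and $h_K(u)$ is the length of the projection of $u$ on the wedge. Directions that project to the interior, the faces and the edge contribute $4\beta$, $3\pi^2/8$ and $\pi/2-\beta$ to $\int h_K^3$. Letting $\beta\to\theta$ gives the bound.

The rate in Eq. (13) diverges as friction vanishes, and at $\mu=0$ the form of the tail changes. For all $q>0$,

$$\ln n_s(V>v)\simeq-\frac{\kappa_0}\chi\Big(\frac vD\Big)^{3/2},\qquad \kappa_0=2\pi\Big[m^3\int_0^1\frac{t^3\,dt}{\sqrt{P_m(t)}}\Big]^{-1/2}.\tag{15}$$

Here $P_m(t)=1-t^2-\frac23m(1-t^3)$, and $m\in(0,1)$ solves $\int_0^1P_m^{-1/2}dt=\pi$. The solution is unique because the integral increases from $\pi/2$ to $\infty$. Quadrature by hand gives $m\approx0.85$ and $\kappa_0\approx6.4$.

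The reason for Eq. (15) is that force balance makes a large cell flat. Without friction, $\sum c_in_i=0$ for some $c_i\ge0$ with sum one. A ball of center $y$ and radius $r$ inside the cell obeys $y\cdot n_i+r\le D/2$ for each $i$. Averaging with the weights $c_i$ gives $r\le D/2$. The volume of a convex body is at most its inradius times its surface area $S$, so

$$V\le DS/2\le2\pi DR^2 .\tag{16}$$

Consider stable cells with $V\to\infty$ and $\Phi/(V/D)^{3/2}$ bounded, and divide them by $(V/D)^{1/2}$. Along a subsequence the cells and their contact directions converge. The limit set has zero inradius and is therefore planar. Surface area is continuous and counts both sides of a planar set, so Eq. (16) shows that the limit has area at least one.

Almost surely no two contacts are exactly opposite, so a stable grain has at least three. Their limiting directions are distinct, and one of them is not normal to the plane. The limit set thus lies in a half-plane whose edge passes through the origin. Its planar support function $h(\varphi)$ can be taken to satisfy $h(\pm\pi)=0$, and

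$$\Phi=\pi\int_{-\pi}^\pi h^3\,d\varphi,\qquad \text{area}=\frac12\int_{-\pi}^\pi(h^2-h'^2)\,d\varphi .$$

Maximize the second expression over all $h\in H_0^1(-\pi,\pi)$ at fixed $\int|h|^3$. The supremum is positive, as $h\propto\cos(\varphi/2)$ shows. Maximizing sequences are bounded in $H^1$, so a maximizer exists, and we may replace it by its absolute value. After rescaling it solves $h''+h=h^2$.

A nonnegative solution that is not identically zero has no interior zero. It is therefore a single arch of height $m<1$, with $h'^2=m^2P_m(h/m)$. Requiring the arch to have width $2\pi$ gives the equation for $m$. This $h$ is indeed a support function, since $h''+h\ge0$ and $h'$ jumps upward at $\varphi=\pi$. Multiplying the differential equation by $h$ shows that the area is $\frac12\int h^3$. The minimum of $\Phi/\text{area}^{3/2}$ is thus $2\sqrt2\,\pi(\int h^3)^{-1/2}=\kappa_0$. It follows that $\Phi\ge[\kappa_0-o(1)](V/D)^{3/2}$, and Eq. (7) gives the upper bound in Eq. (15).

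For the lower bound let $K$ be the optimal set, scaled to unit area and placed in the half-plane $y_1\ge0$, $y_3=0$. Fix $d<d''<d'<D$ and set $\sigma=\lambda^{-2}$. Put four neighbors at distance $d'$ along

$$(\sigma,0,1),\quad(\sigma,0,-1),\quad(-\sqrt3,\sigma,1),\quad(-\sqrt3,-\sigma,-1).$$

Their mutual angles tend to $60^\circ$ or more, so they do not overlap. The four vectors sum to zero with the positive weights $\sqrt3,\sqrt3,\sigma,\sigma$. Their $3\times3$ minors have size at least $2\sigma^2$, so the balance survives displacements of order $\sigma^3$. The integrated weight of these stars is therefore at least a power of $1/\lambda$.

Since $\sigma\lambda\to0$, none of the four bisecting planes cuts $K_\lambda=\lambda K\times[-d''/2,d''/2]$, whose volume is $\lambda^2d''$. Equation (8) and $d''\to D$ complete the proof of Eq. (15).

The faster-than-exponential decay is not specific to our ensembles. By Eq. (16), the center of a balanced frictionless grain with $V>v$ lies on the boundary of an empty ball of radius $(v/2\pi D)^{1/2}$. Take any homogeneous ensemble in which a given large ball of radius $R$ is empty with probability at most $e^{-cR^3}$. Summing over the $O(R^3)$ boxes that may hold the center of the ball gives $n_s(V>v)\le e^{-c'v^{3/2}}$. This includes globally jammed packings with exact contacts.

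We turn to the small cells. Consider grains that touch $z$ neighbors exactly, so that $s_1=\dots=s_z=0$. Suppose that near the icosahedral shells their number density is

$$G(u,s)\prod_{i=1}^{12}du_i\prod_{i>z}s_i^{-\gamma}\,ds_i,\qquad\gamma<1.\tag{17}$$

The factor $s^{-\gamma}$ allows for the excess of small gaps found at jamming, and $G$ need not factorize. If $G$ is continuous and positive, then as $\epsilon\to0$

$$n(V\le V_{\min}+\epsilon)\sim\frac{\bar G\,(2\pi)^{21/2}\,\Gamma(1-\gamma)^{12-z}}{\Gamma(k+1)\prod_{j=1}^{21}\omega_j^{1/2}}\Big(\frac{4\epsilon}{V_{\min}}\Big)^k,\tag{18}$$

where $\bar G$ is the integral of $G(u,0)$ over the perfect shells and

$$k=\frac{21}2+(12-z)(1-\gamma).\tag{19}$$

To see this, integrate $e^{-(V-V_{\min})/X}$ over all such cells and let $X\to0$. Cells outside a neighborhood of the perfect shells make an exponentially small contribution. Inside it, rescale the gaps by $X'=4X/V_{\min}$ and the mode amplitudes by $\sqrt{X'}$. Equation (10) justifies dominated convergence. Each free gap contributes $\Gamma(1-\gamma)X'^{1-\gamma}$, and each mode contributes $(2\pi X'/\omega_j)^{1/2}$. Karamata's Tauberian theorem [16] then gives Eq. (18). If $G$ is only bounded between positive constants, comparison with constant $G$ gives Eq. (18) up to constant factors.

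The same calculation shows when the picture of Ref. [2] becomes exact. If single cells are reweighted by $e^{-V/X}$ and $X\to0$, the rescaled terms of Eq. (10) become independent Gamma variables. Each free gap has shape $1-\gamma$, and each angular mode has shape $1/2$. Their sum has a Gamma distribution with $k$ given by Eq. (19).

In the ensembles of Eq. (2), the form (17) is not an assumption. Exact touching has probability zero, so $z=\gamma=0$, and $G$ is the position-averaged 13-point correlation function times a smooth positive factor.

For $q>0$, inserting the 13 grains multiplies the weight of a configuration by at most a constant. It multiplies the weight by at least $(\zeta q)^{13}$ if a ball of radius $3d$ around them was empty. That event has probability bounded below, by the separation argument used for Eq. (6). Thus $G$ lies between positive constants, uniformly in large $L$.

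For $q=0$ and each large $L$, $G$ is bounded because the number of grains is bounded. It is bounded below because the shell can be completed with chains and rings as above. Here the constants may depend on $L$. In every case, for small $\epsilon$,

$$c_1\,\epsilon^{45/2}\le n(V\le V_{\min}+\epsilon)\le c_2\,\epsilon^{45/2}.\tag{20}$$

Equation (1) with $k=12$ therefore fails at both ends in all these ensembles. Nor can another curve give an exact collapse at all densities. For $q>0$, the tail rate in the variable $(V-V_{\min})/(\langle V\rangle-V_{\min})$ is $8(\langle V\rangle-V_{\min})/\chi$, which is finite at each $\zeta$. It diverges as $\zeta\to\infty$, because $\chi\to0$ while the volume per grain obeys $\langle V\rangle\ge d^3/\sqrt2>V_{\min}$ [17].

***Conclusion.–*** We have determined both ends of the Voronoi volume distribution of three-dimensional packings, without independent cells and without fitted parameters. The invariant quantities are the exponent at the minimum and the tail constants measured in units of $1/\chi$. None of them depends on the density. Mechanical stability leaves a definite signature: with friction it raises the decay rate strictly above $8/\chi$, and without friction it changes the power of $V$ in the tail from $1$ to $3/2$.

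Our stability condition is imposed grain by grain, and the matching lower bounds are not proved under global force balance. For $q=0$ they are proved in containers that grow with the cell, whereas the upper bounds on the tails hold in every container. All the laws are asymptotic, so they do not conflict with the quality of the Gamma fit over the measured range [2].

Equation (19) gives $k=22.5$ for the liquid. It gives $k\approx14$ for $z=6$ and the jamming exponent $\gamma\approx0.41$ [18]. These values are close to the fitted 24.3 and 13.3 [5]. The agreement is suggestive only, since a fitted $k$ describes the body of the distribution, and the smallest cells need not have the mean contact number. A direct test would be to sort measured cells by contact number and to compare their tails at different friction coefficients.

---

[1] S. F. Edwards and R. B. S. Oakeshott, Physica A **157**, 1080 (1989).

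[2] T. Aste, T. Di Matteo, M. Saadatfar, T. J. Senden, M. Schröter, and H. L. Swinney, Europhys. Lett. **79**, 24003 (2007); arXiv:cond-mat/0612063.

[3] T. Aste and T. Di Matteo, Phys. Rev. E **77**, 021309 (2008).

[4] A. Baule, F. Morone, H. J. Herrmann, and H. A. Makse, Rev. Mod. Phys. **90**, 015006 (2018).

[5] M. A. Klatt and S. Torquato, Phys. Rev. E **90**, 052120 (2014).

[6] C. Song, P. Wang, and H. A. Makse, Nature **453**, 629 (2008).

[7] M. Clusel, E. I. Corwin, A. O. N. Siemens, and J. Brujić, Nature **460**, 611 (2009).

[8] D. Hug, M. Reitzner, and R. Schneider, Adv. Appl. Probab. **36**, 667 (2004).

[9] D. Hug and R. Schneider, Discrete Comput. Geom. **31**, 503 (2004).

[10] A. Barrat, J. Kurchan, V. Loreto, and M. Sellitto, Phys. Rev. Lett. **85**, 5034 (2000).

[11] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. (Cambridge University Press, 2014).

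[12] H. Reiss, H. L. Frisch, and J. L. Lebowitz, J. Chem. Phys. **31**, 369 (1959).

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[14] T. C. Hales and S. McLaughlin, J. Amer. Math. Soc. **23**, 299 (2010); arXiv:math/9811079.

[15] K. Bezdek and R. Schneider, Beitr. Algebra Geom. **51**, 229 (2010).

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XIII.5.

[17] T. C. Hales, Ann. Math. **162**, 1065 (2005).

[18] P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani, and F. Zamponi, Nat. Commun. **5**, 3725 (2014).
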